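# Stochastic variational inequalities on non-convex domains without an interior condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Maticiuc, Pardoux and Răşcanu solved $dX+\partial\varphi(X)(dt)\ni b\,dt+\sigma\,dW$ for semiconvex $\varphi$, assuming a uniform interior ball condition, a bound on the oscillation of $\varphi$, and coefficients bounded in space. For isotropic Brownian noise we remove the first two assumptions and allow drifts of linear growth. A global strong solution starting at $x_0\in\operatorname{Dom}\varphi$ then exists if and only if $\overline{\operatorname{Dom}\varphi}$ contains a truncated open cone with vertex $x_0$. Isotropy is necessary: in dimension $d\ge3$, every other constant nondegenerate covariance makes normally reflected Brownian motion explode in some smooth, uniformly prox-regular domain. For general coefficients we prove local well-posedness at every cone point, and a global theorem containing the original one.

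## 1. Introduction

### 1.1 Setting

Let $\varphi:\mathbb R^d\to(-\infty,\infty]$ be lower semicontinuous, with $D=\{\varphi<\infty\}\ne\emptyset$, $E=\overline D$, and Fréchet subdifferential $\partial\varphi$. We write $d_H$ for the distance to a set $H$, $B(z,r)$ for an open ball, and $B_N=B(0,N)$. Our only standing assumption on $\varphi$ is the following.

**(A)** For every $N$ there are $\rho,\gamma\geq0$ such that
$$\langle p,y-x\rangle+\varphi(x)\le\varphi(y)+(\rho+\gamma|p|)|y-x|^2\qquad(x\in B_N,\ p\in\partial\varphi(x),\ y\in\mathbb R^d).\tag{1}$$

The $(\rho,\gamma)$-semiconvex functions of [BMPR] satisfy (A) with constants independent of $N$. Examples include convex functions, the potential $-\log(|x|-1)$ on $\{|x|>1\}$, and indicators $I_E$ of uniformly prox-regular sets. One such set is the complement of any family of disjoint open unit balls, which may touch. Since $\partial\varphi$ is nonempty somewhere, (A) implies
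$$\varphi(x)\ge-C(1+|x|^2).\tag{2}$$

We use the notion of solution of [BMPR]. Let $x$ be continuous and $E$-valued, with $\varphi(x)$ locally integrable. Let $k$ be continuous, with $k(0)=0$ and locally finite variation $|k|_t$. We write $dk\in\partial\varphi(x)(dt)$ if, for all $s\le t$ and all continuous $y$,
$$\int_s^t\langle y-x,dk\rangle+\int_s^t\varphi(x)\,dr\le\int_s^t\varphi(y)\,dr+\int_s^t|y-x|^2(\rho\,dr+\gamma\,d|k|).\tag{3}$$
Here $\rho,\gamma$ are constants for a ball containing $x([s,t])$. By Lemma 6, their choice does not matter. The pair $(x,k)$ solves the *Skorokhod problem with input $w$* if also $x+k=w$.

On a given stochastic basis satisfying the usual conditions, with a Brownian motion $W$, we seek adapted solutions of
$$X_t+K_t=\xi+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad dK\in\partial\varphi(X)(dt).\tag{4}$$
The initial value $\xi$ is $\mathcal F_0$-measurable. The coefficients may be random.

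**(B)** $b$ and $\sigma$ are progressive and continuous in $x\in E$. For every $N$ there is a progressive process $\ell_N$ with locally integrable paths such that, for $x,y\in E\cap B_N$,
$$|b(t,x)|+|\sigma(t,x)|^2\le\ell_N(t),$$
$$2\langle x-y,b(t,x)-b(t,y)\rangle+|\sigma(t,x)-\sigma(t,y)|^2\le\ell_N(t)|x-y|^2 .$$

### 1.2 Previous results

For convex $\varphi$ with $\operatorname{int}D\neq\emptyset$, the problem was solved by Cépa [Ce]. Garrido, Pérez-Aros and Staudigl [GPS] recently treated maximal monotone operators whose domain has empty interior, with a modified notion of solution.

For non-convex extended-valued potentials, the best result I know is that of [BMPR]. It gives global solutions of the Skorokhod problem for $(\rho,\gamma)$-semiconvex $\varphi$ under two further hypotheses.

* **(H1)** $|\varphi(x)-\varphi(y)|\le L+L|x-y|$ on $D$.
* **(H2)** There are $\delta_0,\sigma_0>0$ such that every $z\in D$ admits $\lambda\in(0,1]$ and $|v|\le1$ with $\lambda-\gamma(|v|+\lambda)^2\ge\sigma_0$ and $\overline B(x+v,\lambda)\subset D$ for all $x\in D\cap\overline B(z,\delta_0)$.

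Under the same hypotheses, [BMPR] gives a unique strong solution of (4) for deterministic, one-sided Lipschitz $b$ and Lipschitz $\sigma$ with $\sup_E|b|^2+\sup_E|\sigma|^4\in L^1_{\rm loc}$.

For $\varphi=I_E$, the classical results are due to Lions–Sznitman [LS] and Saisho [Sa]. Later work treats non-Lipschitz coefficients and non-explosion [HMY], and moving sets [GKV]. The existence theorems in this line assume an interior cone condition at every boundary point.

Dirichlet forms give Skorokhod decompositions of reflected Brownian motion in much rougher domains, for the stationary process or outside an exceptional set of starting points [CFW, Fu]. Under additional regularity assumptions the starting points can be specified [FT, ST]. Failure of the semimartingale property in particular planar cusps goes back to [DT].

### 1.3 Results

Call $z\in E$ a **cone point** if $\operatorname{conv}(\{z\}\cup U)\subset E$ for some nonempty open ball $U$. Let $E_c$ be the set of cone points, and put $S=E\setminus E_c$. Assumptions (A) and (B) are in force throughout.

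**Theorem 1 (isotropic noise).** *Let $\sigma$ be constant with $\sigma\sigma^\top=c^2I$, $c>0$. Suppose $|b(t,x)|\le L(t)(1+|x|)$ for a deterministic $L\in L^2_{\rm loc}$.*

*(a) If $\xi\in E_c$ a.s., then (4) has a unique solution on $[0,\infty)$. Almost surely it never visits $S$.*

*(b) If $\xi=x_0\in D\cap S$, then (4) has no solution on $[0,\tau]$ for any stopping time $\tau$ with $\mathbb P(\tau>0)>0$.*

Thus (H1) and (H2) are dropped, nothing replaces them, and the admissible starting points in $D$ are determined exactly.

For general noise, call a closed set $H\subset E$ **uniform** if (1) holds with fixed constants for $x\in\{d_H<10\}$, and there are $\delta\in(0,1]$ and $C_0$ such that:

* **(U1)** Every $z\in H$ admits $v$ with $|v|\le C_0$ and $|p|\le\langle p,v\rangle+C_0$ for all $x\in B(z,4\delta)$ and $p\in\partial\varphi(x)$.
* **(U2)** For every $\eta\in(0,\delta]$, $\ M(\eta):=\sup_{z\in H}\big(\inf_{B(z,\eta)}\varphi-\inf_{B(z,4\delta)}\varphi\big)<\infty$.

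An $E_c$-valued solution on $[0,\zeta)$, $\zeta>0$, is **maximal** if either $\zeta=\infty$ or its path lies in no compact subset of $E_c$.

**Theorem 2 (general noise).**

*(a) Every continuous input with $w(0)\in E_c$ has a unique maximal solution. Conversely, if $x_0\in D\cap S$, some continuous input starting at $x_0$ has no solution on any nontrivial interval.*

*(b) If $\xi\in E_c$ a.s., then (4) has a unique maximal solution.*

*(c) If $E$ is uniform, then $E_c=E$ and the solutions in (a) are global. So are those in (b), provided $|b|+|\sigma|^2\le\ell$ on $E$ for one process $\ell$ with locally integrable paths. The set $E$ is uniform under the hypotheses of [BMPR], and also whenever $E$ is compact and $S=\emptyset$.*

Part (c) contains the existence and uniqueness theorems of [BMPR] quoted above. It also allows potentials that blow up at the boundary, which (H1) excludes.

**Theorem 3 (isotropy is necessary).** *Let $b=0$, and let $\sigma$ be constant with $a=\sigma\sigma^\top$ positive definite and not a multiple of $I$. Each of the following classes contains a function $\varphi$ for which $S=\emptyset$ and the solution from some starting point explodes with positive probability:*

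*(a) bounded $C^\infty$ functions on $\mathbb R^d$;*

*(b) when $d\ge3$, indicators of closures of $C^\infty$ domains that satisfy (1) with constants independent of $N$.*

Hence, among constant nondegenerate covariances, Theorem 1(a) holds exactly for the scalar ones.

The proofs use several known ideas. The variation estimate comes from [LS, Sa], the argument of Lemma 6 from [BMPR], and the treatment of monotone coefficients from [Kr]. Section 6 uses the forward–backward martingale decomposition [LZ], Takeda's application of it to non-explosion [Ta], and coupling by change of measure [ATW]. Theorem 3 is motivated by Brownian ratchets. For explosion caused by *oblique* reflection, see [MMW].

## 2. Geometry

Unless $E$ is assumed uniform, each use of (1) takes place in a bounded set. We then take $\rho,\gamma\ge1$ valid on the 10-neighbourhood of that set. Constants $C$ may change from line to line.

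Let
$$\varphi_\varepsilon(z)=\min_x\Big\{\varphi(x)+\frac{|z-x|^2}{2\varepsilon}\Big\},$$
and let $J_\varepsilon z$ be the set of minimisers. By (2), this set is nonempty for small $\varepsilon$, and $\varphi_\varepsilon\uparrow\varphi$ as $\varepsilon\downarrow0$. Fermat's rule gives $(z-x)/\varepsilon\in\partial\varphi(x)$ for $x\in J_\varepsilon z$.

For $x\in E$, let $\mathcal N(x)$ be the convex cone of vectors $n$ such that $\langle n,y-x\rangle\le C|y-x|^2$ for some $C$ and all $y\in E$.

**Lemma 4.**

*(i) As $\varepsilon\to0$, $|z-x|\le d_E(z)+o(1)$, uniformly for bounded $z$ and $x\in J_\varepsilon z$.*

*(ii) Let $Z$ be a bounded open set on which $d_E\le1/(16\gamma)$. For small $\varepsilon$, $J_\varepsilon$ is single-valued and 2-Lipschitz on $Z$, and $\nabla\varphi_\varepsilon(z)=(z-J_\varepsilon z)/\varepsilon$ there. With $p=\nabla\varphi_\varepsilon(z)$,*
$$\langle p,y-z\rangle\le\varphi(y)-\varphi(J_\varepsilon z)+2(\rho+\gamma|p|)|y-z|^2\qquad(y\in D).\tag{5}$$

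*(iii) $\mathcal N(x)$ is the set of limits $n=\lim t_jp_j$ with $t_j\downarrow0$, $p_j\in\partial\varphi(x_j)$ and $x_j\to x$. Every such $n$ satisfies $\langle n,y-x\rangle\le\gamma|n||y-x|^2$ for $y\in E$. In particular, $\mathcal N(x)$ is closed.*

*Proof.* (i) Given $\eta>0$, choose a finite set $F\subset D$ with $d_F\le d_E+\eta$ on the bounded set in question. Then
$$|z-x|^2\le(d_E(z)+\eta)^2+2\varepsilon\big(\max_F\varphi+C(1+|x|^2)\big).$$
This first bounds $x$ and then gives the claim.

(ii) For small $\varepsilon$ we have $\rho\varepsilon\le1/8$, and $|z-x|\le1/(8\gamma)$ for $z\in Z$ and $x\in J_\varepsilon z$. Adding two copies of (1) gives, for $x_i\in J_\varepsilon z_i$,
$$\langle(z_1-x_1)-(z_2-x_2),x_1-x_2\rangle\ge-\tfrac12|x_1-x_2|^2 .$$
Hence $|x_1-x_2|\le2|z_1-z_2|$. With $p=(z-J_\varepsilon z)/\varepsilon$, the gradient formula follows from
$$\varphi_\varepsilon(z')\le\varphi_\varepsilon(z)+\langle p,z'-z\rangle+|z'-z|^2/(2\varepsilon)$$
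and the same inequality with $z,z'$ exchanged.

For (5), apply (1) at $x=z-\varepsilon p$. Then use $\langle p,y-z\rangle=\langle p,y-x\rangle-\varepsilon|p|^2$, together with
$$|y-x|^2\le2|y-z|^2+2\varepsilon^2|p|^2,\qquad 2\varepsilon(\rho+\gamma|p|)\le1.$$

(iii) Multiply (1) by $t_j$, use (2), and pass to the limit. This gives the stated inequality for $y\in D$, hence for $y\in E$. Conversely, let $n\in\mathcal N(x)$. For small $r>0$, $x$ is the unique nearest point of $E$ to $z=x+rn$. By (i), points $x_\varepsilon\in J_\varepsilon z$ converge to $x$. Thus $(\varepsilon/r)\cdot(z-x_\varepsilon)/\varepsilon\to n$. ∎

**Lemma 5.** *For $z\in E$ the following are equivalent:*

1. *$z\in E_c$;*
2. *$\mathcal N(z)$ contains no line;*
3. *there are $v$, $C$ and $\delta>0$ such that $|p|\le\langle p,v\rangle+C$ for all $x\in B(z,\delta)$ and $p\in\partial\varphi(x)$.*

*Moreover, $S$ is closed, $\operatorname{int}D$ is dense in $E_c$, and compact subsets of $E_c$ are uniform.*

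*Proof.* $1\Rightarrow2$. If $\pm n\in\mathcal N(z)$, then $\langle n,u-z\rangle=0$ for all $u$ in the ball $U$. So $n=0$.

$2\Rightarrow3$. A closed convex cone containing no line admits $v$ with $\langle n,v\rangle\ge2|n|$ on the cone. Suppose 3 fails for this $v$. Then there are $x_j\to z$ and $p_j\in\partial\varphi(x_j)$ with $|p_j|>\langle p_j,v\rangle+j$. Hence $|p_j|\to\infty$, and a limit point $n$ of $p_j/|p_j|$ is a unit vector of $\mathcal N(z)$ with $\langle n,v\rangle\le1$. This is a contradiction.

$3\Rightarrow1$. Take a small ball $Z$ centred at $z$ such that Lemma 4(ii) applies and $J_\varepsilon Z\subset B(z,\delta)$ for small $\varepsilon$. For $e\in B(-v,1)$ we have $\langle\nabla\varphi_\varepsilon,e\rangle\le C$ on $Z$. Integrate and let $\varepsilon\to0$. For some $t_0>0$ and all $x\in D$ near $z$, we get
$$\varphi(x+te)\le\varphi(x)+Ct\qquad(0\le t\le t_0,\ e\in B(-v,1)).$$
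Letting $x\to z$ shows that $z$ is a cone point and lies in the closure of $\operatorname{int}D$.

Condition 3 is open, so $S$ is closed. For a compact subset of $E_c$, (U1) follows from a finite covering. Condition (U2) follows from (2) and a finite $\eta$-net in $D$. ∎

By Lemmas 4 and 5, every $z\in S$ has a unit vector $n_z$ with
$$|\langle n_z,y-z\rangle|\le\gamma|y-z|^2\qquad(y\in E).\tag{6}$$

**Lemma 6.** *Let $x\in C([0,\tau];E)$, and let $k$ be continuous of finite variation with $k(0)=0$. Suppose that, for some finite positive measure $A$, all $y\in D$ and all $s\le t$,*
$$\int_s^t\langle y-x,dk\rangle+\int_s^t\varphi(x)\,dr\le(t-s)\varphi(y)+\int_{[s,t]}|y-x|^2dA .$$
*Then $dk\in\partial\varphi(x)(dt)$. If $|p|\le\langle p,v\rangle+C$ for all subgradients at points of an open set containing $x([s,t])$, then*
$$|k|_t-|k|_s\le\langle v,k(t)-k(s)\rangle+C(t-s).\tag{7}$$

*Proof.* The hypothesis and (2) make $\varphi(x)$ integrable. Put $dQ=dr+d|k|+dA$, $dr=\lambda\,dQ$ and $dk=\theta\,dQ$. For each $y\in D$, with the convention $0\cdot\infty=0$,
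$$\langle y-x,\theta\rangle+\lambda\varphi(x)\le\lambda\varphi(y)+|y-x|^2\qquad Q\text{-a.e.}$$
Using a countable dense subset of the graph of $\varphi|_D$, we may take the null set independent of $y$. Thus, $Q$-a.e., either $\lambda>0$ and $\theta/\lambda\in\partial\varphi(x)$, or $\lambda=0$ and $\theta\in\mathcal N(x)$.

By (1) and Lemma 4(iii), the displayed inequality therefore holds for all $y\in E$ with last term $(\rho\lambda+\gamma|\theta|)|y-x|^2$. A continuous path $y$ with $\int\varphi(y)<\infty$ is $E$-valued, so integration gives (3). The same alternative and Lemma 4(iii) give $|\theta|\le\langle\theta,v\rangle+C\lambda$, which is (7). ∎

If $dk\in\partial\varphi(x)(dt)$ and $dk'\in\partial\varphi(x')(dt)$, adding two copies of (3) gives
$$\langle x-x',dk-dk'\rangle\ge-|x-x'|^2(2\rho\,dt+\gamma\,d|k|+\gamma\,d|k'|).\tag{8}$$
By Gronwall's lemma, solutions of the Skorokhod problem are unique.

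## 3. The Skorokhod problem

An *$\varepsilon$-solution* with input $w$ is a pair $(u,k)$ with $u+k=w$ and $k=\int_0^\cdot\nabla\varphi_\varepsilon(u)\,dr$, where $u$ stays in a region covered by Lemma 4(ii). By (1), $dk\in\partial\varphi(J_\varepsilon u)(dt)$. A *$0$-solution* is a solution, and $J_0$ is the identity.

**Lemma 7.** *Let $H$ be uniform. There are $r>0$ and $C_1$ with the following property. For every equicontinuous family $\mathcal W\subset C([0,T];\mathbb R^d)$ there are $h>0$, $C_2$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$, such that every $\varepsilon$-solution on $[0,\tau]\subset[0,T]$ with input in $\mathcal W$ and $d_H(u)\le r$ satisfies*
$$|k|_\tau\le C_2,\qquad|u(t)-u(s)|\le C_1d_H(u(s))+\varpi(t-s)\quad(0\le t-s\le h).\tag{9}$$
*Here $\varepsilon=0$ or, if $H$ is compact, $\varepsilon$ is any sufficiently small positive number.*

*Proof.* Take $r\le\min\{\delta/2,1/(32\gamma)\}$, and $\varepsilon$ so small that $|u-J_\varepsilon u|\le\delta$. Consider an interval $[s,t]$ of length at most 1 on which $|u-u(s)|\le\delta$ and the oscillation $\omega$ of $w$ is at most 1.

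Let $z\in H$ be nearest to $u(s)$. Then $J_\varepsilon u\in B(z,4\delta)$ on $[s,t]$. By (U1) and (7),
$$|k|_t-|k|_s\le C_0(\delta+\omega+t-s)\le3C_0.$$

For $\eta\le\delta$, (U2) provides $y\in B(z,\eta)$ with $\varphi(y)-\varphi(J_\varepsilon u)\le M(\eta)+1$ on $[s,t]$. The path $q=u-y-(w-w(s))$ satisfies $dq=-dk$. Using (5), or (3) if $\varepsilon=0$, we obtain for $t'\in[s,t]$
$$|q(t')|^2\le|u(s)-y|^2+2(M(\eta)+1)(t-s)+6C_0\omega+4\int_s^{t'}|u-y|^2(\rho\,dt+\gamma\,d|k|).$$
Since $|u-y|^2\le2|q|^2+2\omega^2$, Gronwall's lemma yields
$$|u(t)-u(s)|\le C_1\Big(d_H(u(s))+\eta+\sqrt{(M(\eta)+1)(t-s)}+\sqrt\omega\Big),$$
where $C_1$ depends only on $C_0,\rho,\gamma$. Bounding $\omega$ by the common modulus of $\mathcal W$ and taking the infimum over $\eta$ defines $\varpi$.

Decrease $r$ so that $C_1r\le\delta/4$. Choose $h\le1$ so that $\varpi(h)\le\delta/4$ and the inputs oscillate by at most 1 in time $h$. By continuity, $u$ cannot move a distance $\delta$ within time $h$. The estimates therefore hold on every interval of length at most $h$, and we may take $C_2=3C_0(1+T/h)$. ∎

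**Lemma 8.** *Let $H\subset E_c$ be compact and $O=\{d_H<r\}$, with $r$ sufficiently small. Then $E\cap\overline O\subset E_c$. Let $0\le\varepsilon_n\to0$, and let $w_n\to w$ uniformly on $[0,T]$, with $w_n(0)\in E$. Let $(u_n,k_n)$ be $\varepsilon_n$-solutions on $[0,\tau_n]\subset[0,T]$ with input $w_n$ and $u_n\in\overline O$. Along a subsequence, $\tau_n\to\tau$ and the stopped paths converge uniformly. The limit is a solution on $[0,\tau]$ with input $w$.*

*Proof.* Choose $r_1>0$ with $H'=E\cap\{d_H\le r_1\}\subset E_c$. Take $r\le r_1/2$, no larger than the constant of Lemma 7 for $H'$. Then $d_{H'}=d_E$ on $\overline O$, so (9) holds with $d_E$.

We have $\int_0^{\tau_n}d_E(u_n)\,dt\le\varepsilon_n|k_n|_{\tau_n}\le C_2\varepsilon_n$ and $d_E(u_n(0))=0$. Thus every $t\le\tau_n$ admits $s\in[(t-\sqrt{\varepsilon_n})^+,t]$ with $d_E(u_n(s))\le C_2\sqrt{\varepsilon_n}$. By (9), $\sup d_E(u_n)\to0$.

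A second use of (9), with the Arzelà–Ascoli theorem, gives a subsequence along which $\tau_n\to\tau$ and the stopped pairs converge uniformly to some $(x,k)$. The path $x$ is $E$-valued, and $J_{\varepsilon_n}u_n\to x$ by Lemma 4(i). We may also assume that the measures $\rho\,dt+\gamma\,d|k_n|$ converge weakly to a measure $A$.

Write (3) for $(J_{\varepsilon_n}u_n,k_n)$ on $[s\wedge\tau_n,t\wedge\tau_n]$, with constant $y\in D$. Since the variations are bounded, the integrals against $dk_n$ converge. Fatou's lemma and weak convergence then give the hypothesis of Lemma 6. ∎

**Proposition 9.** *Every continuous $w$ with $w(0)\in E_c$ has a unique maximal solution, with lifetime $\zeta(w)$. Let $t<\zeta(w)$, $0\le\varepsilon_n\to0$, and $w_n\to w$ locally uniformly, with $w_n(0)\in E_c$. For large $n$, the $\varepsilon_n$-solutions with input $w_n$ exist on $[0,t]$, and they converge uniformly there to the solution with input $w$.*

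*Proof.* Fix $T$ and a compact set $H\subset E_c$ containing $w(0)$, and take $O$ from Lemma 8. Since $\nabla\varphi_\varepsilon$ is Lipschitz near $\overline O$, the $\varepsilon$-solution exists until time $T$ or until it reaches $\partial O$. Lemma 8 gives an $E_c$-valued solution with the same property. By uniqueness, these solutions patch to a maximal one as $H$ and $T$ increase.

For the second assertion, take $H=x([0,t])$ and stop the approximations at time $t$ or on reaching $\partial O$. By Lemma 8 and uniqueness, every subsequential limit is an initial piece of $x$, so it stays in $H$. Hence, for large $n$, the approximations do not reach $\partial O$, and they converge to $x$. ∎

The solution map is therefore measurable. It is non-anticipative by uniqueness, so adapted inputs have adapted solutions.

## 4. General coefficients

**Proof of Theorem 2(b).** Fix $T$ and a compact set $H\subset E_c$, take $O=\{d_H<r\}$ from Lemma 8, and work on the event $\{\xi\in H\}$. Write $\ell=\ell_N$, where $\overline O\subset B_N$.

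*Approximation.* Define $(X^n,K^n)$, successively on intervals of length $1/n$, as the solution with input
$$M^n_t=\xi+\int_0^tb(s,\bar X^n_s)\,ds+\int_0^t\sigma(s,\bar X^n_s)\,dW_s,\qquad\bar X^n_s=X^n_{(s-1/n)^+},$$
stopped at $\tau_n=T\wedge\inf\{t:X^n_t\notin O\}$.

The drift and the quadratic variation of $M^n$ have densities bounded by $\ell$. By the Dambis–Dubins–Schwarz theorem, the laws of $M^n$ are tight. Apply Lemma 7 to $E\cap\overline O$. It shows that $|K^n|_T$ is bounded in probability and that $\sup_{t\le T}|X^n_t-\bar X^n_t|\to0$ in probability. By continuity in $x$ and dominated convergence,
$$\int_0^T\Big(|b(t,\bar X^n_t)-b(t,X^n_t)|+|\sigma(t,\bar X^n_t)-\sigma(t,X^n_t)|^2\Big)dt\to0\quad\text{in probability}.$$

*Cauchy estimate.* Put $A_t=\int_0^t\ell\,ds+4\rho t+2\gamma(|K^n|_t+|K^m|_t)$. Itô's formula, (8) and (B) give, for $t\le\tau_n\wedge\tau_m$,
$$e^{-A_t}|X^n_t-X^m_t|^2\le R^{n,m}_t+Z_t^{n,m}.\tag{10}$$
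Here $Z^{n,m}$ is a continuous local martingale starting at 0. The error $R^{n,m}$ is continuous, adapted, increasing from 0, and its terminal value tends to 0 in probability as $n,m\to\infty$.

Stop when $R^{n,m}$ reaches $\eta^2$. Then $\eta^2+Z^{n,m}$ is a nonnegative local martingale, so it reaches $\eta$ with probability at most $\eta$. Since $A_T$ is bounded in probability,
$$\sup_{t\le\tau_n\wedge\tau_m}|X^n_t-X^m_t|\to0\quad\text{in probability}.$$

For two exact solutions, (10) holds after localisation with no error term. This proves pathwise uniqueness. In the same way, two solutions that agree at a stopping time agree afterwards, on the event where they meet.

*Passage to the limit.* Pass to a subsequence such that, almost surely,
$$\sup_{t\le\tau_n\wedge\tau_{n+1}}|X^n_t-X^{n+1}_t|\le2^{-n}\qquad(n\ge n_0),$$
with a random $n_0$ satisfying $2^{1-n_0}<r/4$. Let $s=T\wedge\inf\{t:d_H(X^{n_0}_t)\ge r/2\}$. By induction, $\tau_n\ge s$ for all $n\ge n_0$, and $X^n$ converges uniformly on $[0,s]$.

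Let $X=\limsup X^n$ coordinatewise, and $\theta=T\wedge\inf\{t:d_H(X_t)\ge r/4\}$. Then $\theta$ is a stopping time and $\theta\le s$. On $[0,\theta]$, the inputs $M^n$ converge uniformly in probability to the right side of (4). Lemma 8, applied along an almost surely convergent subsequence, shows that $X$ solves (4) on $[0,\theta]$.

Finally take $T=j$ and $H=\{x\in E:|x|\le j,\ d_S(x)\ge1/j\}$, and patch as $j\to\infty$. ∎

**Proof of Theorem 2(c).** If $E$ is uniform, then $E_c=E$ by Lemma 5. Lemma 7 with $H=E$ bounds a solution on every bounded time interval, so maximal solutions are global. In the stochastic case, the bound by $\ell$ lets the input extend continuously to $\zeta$ on $\{\zeta<\infty\}$, and the same argument applies.

The compact case is part of Lemma 5. Under the hypotheses of [BMPR], (H1) implies $D=E$ and (U2). For $p\neq0$, insert $y=x+v+\lambda p/|p|$ in (1). Then (H1) and (H2) give
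$$\sigma_0|p|\le-\langle p,v\rangle+3L+4\rho,$$
which is (U1). ∎

## 5. Non-existence at singular points

The next result proves Theorem 1(b) and, with Proposition 9, Theorem 2(a).

**Proposition 10.** *Let $x_0\in D\cap S$, and let $n=n_{x_0}$ be as in (6).*

*(i) The input $x_0+\sqrt t\sin(1/t)\,n$ has no solution on any $[0,\tau]$ with $\tau>0$.*

*(ii) Consider an input $x_0+\int\beta\,dt+\int\alpha\,dW$, where $\alpha,\beta$ are progressive, $\beta\in L^2_{\rm loc}$ a.s., and $cI\le\alpha\alpha^\top\le CI$ with $c>0$. If it has an adapted solution up to a stopping time $\tau$, then $\tau=0$ a.s.*

*Proof.* Take $x_0=0$. Since $\varphi(0)<\infty$, inequality (3) with $y=0$ gives, while $|x|\le1$,
$$-\langle x,dk\rangle\le C\,dt+|x|^2(\rho\,dt+\gamma\,d|k|).\tag{11}$$

(i) We have $|k(t)|^2=2\int_0^t\langle w-x,dk\rangle$. By (11) and Gronwall's lemma,
$$|x(t)|^2\le C(t+\sqrt t\,|k|_t)=o(\sqrt t).$$
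Then (6) gives $\langle n,k(t)\rangle=\sqrt t\sin(1/t)+o(\sqrt t)$. This function has infinite variation near 0, a contradiction.

(ii) Put $A_t=2\rho t+2\gamma|K|_t+\int_0^t|\beta|^2ds$. Let $\theta$ be the minimum of $\tau$ and the first time that $|X|$ or $A$ reaches 1. Itô's formula for $e^{-A}|X|^2$ and (11) give $\mathbb E|X_{t\wedge\theta}|^2\le Ct$.

Fix $\eta>0$. For an integer $m$, put $h=\eta^2/m^2$ and $t_j=jh$. Let $\Delta_j$ be the increment of $\langle n,\int\alpha\,dW\rangle$ over $[t_{j-1},t_j]$. Given $\mathcal F_{t_{j-1}}$, its second moment is at least $ch$ and its fourth moment is at most $Ch^2$. By Hölder's inequality,
$$\mathbb E\big[|\Delta_j|\,\big|\,\mathcal F_{t_{j-1}}\big]\ge c'\sqrt h.$$
The sum of the conditionally centred variables $|\Delta_j|$, $j\le m$, has variance at most $Cmh\to0$. Therefore $\mathbb P(\sum_{j\le m}|\Delta_j|\ge c'\eta/2)\to1$ as $m\to\infty$.

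On $\{\theta\ge t_m\}$, (6) gives
$$\sum_{j\le m}|\Delta_j|\le|K|_{t_m}+\int_0^{t_m}|\beta|\,ds+2\gamma\sum_{j\le m}|X_{t_j\wedge\theta}|^2 .$$
The first two terms on the right tend to 0 on $\{\theta>0\}$. The last has expectation at most $Cmt_m=C\eta^2$. Markov's inequality yields $\mathbb P(\theta>0)\le C\eta$. Since $\eta$ is arbitrary and $\{\theta>0\}=\{\tau>0\}$, the result follows. ∎

## 6. Proof of Theorem 1(a)

After rescaling space and replacing $W$ by $\sigma W/c$, we may assume $\sigma=I$.

In Steps 1–3 we take $b=0$. Let $\mathbb P_x$ refer to the maximal solution $(X,\zeta)$ with input $x+W$. Put
$$\mu(dx)=e^{-2\varphi(x)}dx,\qquad\mathbb P_\mu=\int_{E_c}\mathbb P_x\,\mu(dx).$$
By (2), $\mu$ has a locally bounded density. This density vanishes outside $E$.

### Step 1. A maximal inequality

Let $f$ be smooth with bounded first and second derivatives, and let $\alpha>0$. Let $\mathcal A(f,\alpha,N)$ be the event that, for some $t\le T$ with $t<\zeta$,
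$$X([0,t])\subset B_N\quad\text{and}\quad|f(X_t)-f(X_0)|>\alpha.$$
We claim that
$$\mathbb P_\mu(\mathcal A)\le\frac{5T}{\alpha^2}\int_{B_N}|\nabla f|^2d\mu,\tag{12}$$
and that, if $|\nabla f|\le1$,
$$\mathbb P_\mu(\mathcal A)\le4\mu(B_N)\,e^{-2\alpha^2/(9T)}.\tag{13}$$

First consider $dZ=-\nabla\psi(Z)dt+dW$, where $\nabla\psi$ is Lipschitz and $\nu=e^{-2\psi}dx$ is finite. Started from $\nu$, this diffusion is reversible. Let $\mathcal L$ be its generator, and put
$$M_t=f(Z_t)-f(Z_0)-\int_0^t\mathcal Lf(Z_s)\,ds=\int_0^t\nabla f(Z_s)\cdot dW_s.$$
Let $\hat M$ be the same functional of the reversed path $Z_{T-\cdot}$. It has the same law as $M$, and
$$2\big(f(Z_t)-f(Z_0)\big)=M_t-(\hat M_T-\hat M_{T-t}).$$
If $|f(Z_t)-f(Z_0)|>\alpha$ for some $t\le T$, then $\sup|M|$ or $\sup|\hat M|$ exceeds $2\alpha/3$. Doob's inequality and the exponential martingale inequality give (12) and (13) for $Z$, with $\nu$ in place of $\mu$ and $\mathbb R^d$ in place of $B_N$.

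Now fix a compact set $H\subset E_c\cap B_N$, and take $O$ from Lemma 8 with $\overline O\subset B_N$. Let $\mu_\varepsilon=1_{\overline O}e^{-2\varphi_\varepsilon}dx$. Apply the preceding paragraph to $\psi=\chi\varphi_\varepsilon+\Lambda q$, where:

* $\chi$ is a smooth cutoff equal to 1 near $\overline O$, supported where Lemma 4(ii) applies;
* $q\ge0$ is smooth, vanishes exactly on $\overline O$, and equals $|x|^2$ for large $|x|$.

Until it leaves $O$, $Z$ is the $\varepsilon$-solution. As $\Lambda\to\infty$, $\nu\downarrow\mu_\varepsilon$. Consider the event that the $\varepsilon$-solution changes the value of $f$ by more than $\alpha$, by time $T$ and before leaving $O$. Its measure, with initial measure $\mu_\varepsilon$, thus obeys both bounds with $\mu_\varepsilon$ in place of $\mu$.

Let $\varepsilon\to0$. We have $\mu_\varepsilon\downarrow1_{\overline O}\mu$, and the $\varepsilon$-solutions converge pathwise by Proposition 9. Fatou's lemma gives (12) and (13) with the requirement $X([0,t])\subset H$ in place of $X([0,t])\subset B_N$. Exhausting $E_c\cap B_N$ by compact sets proves the claim.

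### Step 2. The singular set is not approached

We first show that
$$\operatorname{Leb}\big(E\cap B_N\cap\{d_S<r\}\big)\le C_Nr^2\qquad(0<r\le1).\tag{14}$$

Split $S\cap B_{N+1}$ into finitely many pieces of diameter at most $1/(4\gamma)$, on each of which $|n_z-e|\le1/4$ for a fixed unit vector $e$. By (6), two points $y,z$ of one piece satisfy $|\langle e,y-z\rangle|\le|y-z|/2$. Projection onto $e^\perp$ is therefore bi-Lipschitz on that piece. Consequently, a maximal $r$-separated subset $\{z_i\}$ of $S\cap B_{N+1}$ has at most $Cr^{1-d}$ points.

The sets $E\cap B(z_i,2r)$ cover the set in (14). By (6), each lies in a slab of width $8\gamma r^2$, so it has volume at most $Cr^{d+1}$. This proves (14).

Assume $S\neq\emptyset$. For small $r$, mollify
$$\min\Big\{1,\frac{\log^+(r/d_S)}{\log(1/r)}\Big\}$$
at scale $r^2/4$. The resulting function $f_r$ equals 1 on $\{d_S\le r^2/2\}$, vanishes on $\{d_S\ge2r\}$, and satisfies $|\nabla f_r|\le2/(d_S\log(1/r))$. Summing (14) over dyadic shells gives
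$$\int_{B_N}|\nabla f_r|^2d\mu\le\frac{C_N}{\log(1/r)}\longrightarrow0 .$$

If $\zeta\le T$ and $X([0,\zeta))\subset B_N$, maximality forces $\inf_{t<\zeta}d_S(X_t)=0$. Such a path belongs to $\mathcal A(f_r,1/2,N)$ for all sufficiently small $r$. By (12) and Fatou's lemma, for every $T$,
$$\mathbb P_x\Big(\zeta\le T,\ \sup_{t<\zeta}|X_t|<\infty\Big)=0\qquad\text{for $\mu$-a.e. }x\in E_c.\tag{15}$$
If $S=\emptyset$, this is immediate from maximality.

### Step 3. Gaussian tails

Let $G_n$ be the event that $|X_t|\ge n$ for some $t\le T$ with $t<\zeta$. Take $f(x)=\sqrt{1+|x|^2}$. For $n>m+2$,
$$G_n\cap\{|X_0|\le m\}\subset\mathcal A(f,n-m-2,n+1).$$
By (2), $\mu(B_{n+1})\le e^{C_*n^2}$ for some $C_*$. Fix $T>0$ with $2/(9T)>C_*+4$. Then (13) shows that $\sum_ne^{4n^2}\mathbb P_\mu(G_n,|X_0|\le m)<\infty$ for every $m$. Hence
$$e^{4n^2}\mathbb P_x(G_n)\to0\qquad\text{for $\mu$-a.e. }x\in E_c.\tag{16}$$

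Call $x\in E_c$ *good* if (15) and (16) hold at $x$. Since $\mu$ has positive density on $D$, Lemma 5 shows that good points are dense in $E_c$.

### Step 4. Adding a drift at a good point

Choose $T'\in(0,T]$ with $\int_0^{T'}(L+1)^2dt\le1$. Let $\tilde b$ satisfy (B) and $|\tilde b(t,x)|\le(L(t)+1)(1+|x|)$. Let $Y$ be the maximal solution with drift $\tilde b$, started at a good point $y$. We claim that its lifetime satisfies $\zeta^Y>T'$ a.s.

Put $\tau_n=\inf\{t<\zeta^Y:|Y_t|\ge n\}$ and
$$\beta_t=\tilde b(t,Y_t)1_{\{t<\tau_n\wedge\zeta^Y\wedge T'\}}.$$
Then $\int|\beta|^2dt\le(1+n)^2$. By Girsanov's theorem, $\tilde W=W+\int\beta\,dt$ is a Brownian motion under an equivalent measure $\mathbb Q$, and $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^{(1+n)^2}$.

Up to time $\tau_n\wedge\zeta^Y\wedge T'$, $Y$ is the solution with input $y+\tilde W$. So $\{\zeta^Y\le T',\ \tau_n=\infty\}$ is null by (15). By Cauchy–Schwarz and (16),
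$$\mathbb P(\zeta^Y\le T')\le\mathbb P(\tau_n\le T')\le e^{(1+n)^2/2}\,\mathbb P_y(G_n)^{1/2}\to0 .$$

By pathwise uniqueness, the claim also holds for an $\mathcal F_0$-measurable starting point with countably many values, all of them good.

### Step 5. Every starting point

Let $(X,K)$ be the maximal solution of (4), with lifetime $\zeta$. Put
$$\delta=\tfrac14\min\{1,d_S(\xi)\},\qquad\theta=T'\wedge\inf\{t:|X_t-\xi|\ge\delta\}.$$
Then $0<\theta<\zeta$.

Let $g(z)=z/\max\{|z|^{1/2},|z|\}$, with $g(0)=0$. This map is continuous and bounded by 1. It is monotone, being the gradient of a convex function. Thus
$$\tilde b(t,y)=b(t,y)+g(X_t-y)1_{\{t\le\theta\}}$$
is an admissible drift in Step 4. Since $g(0)=0$, the process $X$ itself solves the equation with drift $\tilde b$.

Choose $\mathcal F_0$-measurable, countably valued good points $\xi_j$ with $|\xi_j-\xi|<\delta/j$. Let $(Y^j,K^j)$ be the maximal solution from $\xi_j$ with drift $\tilde b$. By Step 4, its lifetime exceeds $T'$. Put
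$$\Delta^j=|X-Y^j|,\qquad\theta_j=\theta\wedge\inf\{t:\Delta^j_t\in\{0,\delta\}\}.$$

Fix a sample point. On $[0,\theta_j]$, the paths $Y^j$ lie in the compact set $E\cap\overline B(\xi,2\delta)\subset E_c$, and their stopped inputs are equicontinuous. Lemma 7 gives $\sup_j|K^j|_{\theta_j}<\infty$.

The Brownian terms cancel in $X-Y^j$. By (8) and (B), on $[0,\theta_j)$,
$$d\Delta^j\le\Delta^j\,dA^j-(\Delta^j)^{1/2}dt,$$
where $A^j$ is continuous and increases from 0, and $A^j_{\theta_j}\le C$ for a finite random $C$ independent of $j$. Integration gives
$$\big(e^{-A^j_t}\Delta^j_t\big)^{1/2}\le|\xi-\xi_j|^{1/2}-\tfrac12e^{-C/2}t\qquad(t\le\theta_j).$$
For large $j$ this excludes both $\Delta^j_{\theta_j}=\delta$ and $\theta_j=\theta$.

Thus, almost surely, $X$ meets some $Y^j$ before $\theta$. They solve the same equation, so they coincide afterwards. Hence $\zeta>T'$ a.s.

Restart from $X_{T'}\in E_c$ and repeat. The number $T$ depends only on $\varphi$, and $L\in L^2_{\rm loc}$, so a single step length works on any bounded time interval. Therefore $\zeta=\infty$ a.s. Uniqueness was proved in Section 4. ∎

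## 7. Proof of Theorem 3

Diagonalise $a$, rotate by $45^\circ$ in a plane spanned by eigenvectors with different eigenvalues, and rescale space. We may then assume
$$a=\operatorname{diag}(A,a_3,\dots,a_d),\qquad A=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix},\qquad-1<\kappa<0.$$
Write $s=(s_1,s_2)$ for the first two coordinates, and $\Delta_A=\partial_{11}+2\kappa\partial_{12}+\partial_{22}$.

### Step 1. A periodic gradient field that produces a drift

Let $U$ be a periodic trigonometric polynomial with mean zero, and write $\langle\cdot\rangle$ for the mean. Define mean-zero trigonometric polynomials $\chi_j=\chi_j[U]$ by
$$\Delta_A\chi_1=-\partial_1U,\qquad\Delta_A\chi_2=-\nabla U\cdot\nabla\chi_1,\qquad\Delta_A\chi_3=c[U]-\nabla U\cdot\nabla\chi_2,$$
where $c[U]=\langle\nabla U\cdot\nabla\chi_2\rangle$. The second equation is solvable because
$$\langle\nabla U\cdot\nabla\chi_1\rangle=\langle U\,\Delta\Delta_A^{-1}\partial_1U\rangle=0$$
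by antisymmetry. For $f=s_1+\sum_{j=1}^3\eta^j\chi_j$ we obtain
$$\Delta_Af+\eta\nabla U\cdot\nabla f=\eta^3c[U]+\eta^4\nabla U\cdot\nabla\chi_3.\tag{17}$$

Take $V=\cos s_1+\cos s_2+\sin(s_1+s_2)$, and put $r=1/(1+\kappa)>1$. Then
$$\chi_1[V]=-\sin s_1+\tfrac r2\cos(s_1+s_2).$$
The part of $\nabla V\cdot\nabla\chi_1$ at the frequencies of $V$ is
$$\tfrac r4\cos s_1+\big(\tfrac r4-\tfrac12\big)\cos s_2.$$
This is also the corresponding part of $\chi_2$. Therefore $c[V]=(r-1)/4>0$.

The functional $c[U]$ is a cubic form in the Fourier coefficients of $U$. It involves only triples of frequencies with sum zero, and its multiplier is homogeneous of degree one.

No such triple mixes frequencies of $V(\nu\,\cdot)$ and $V(3\nu\,\cdot)$. Indeed, the former have sup norm $\nu$, while the latter have sup norm $3\nu$ and lie in $3\nu\mathbb Z^2$. Hence
$$c\big[\alpha V(\nu\,\cdot)+\beta V(3\nu\,\cdot)\big]=(\alpha^3+3\beta^3)\,\nu\,c[V].\tag{18}$$

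### Step 2. Increasing the frequency

Choose $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. For a large parameter $\Lambda$ and $x\in\mathbb R$, put
$$U_x(s)=\sum_{n\ge0}\psi(x-n)V(\Lambda3^ns),\qquad\lambda(x)=\Lambda(1+3^x).$$
Below, constants do not depend on $\Lambda$.

For each $x$, at most two terms of the sum are nonzero, and they are consecutive. So (18) gives $c[U_x]\ge c_0\lambda(x)$ for $x\ge0$, with $c_0>0$. The correctors depend polynomially on the amplitudes $\psi(x-n)$. Scaling therefore gives, for all $i,l\ge0$,
$$|\partial_x^iD_s^lU_x|\le C_{i,l}\lambda^l,\qquad|\partial_x^iD_s^l\chi_j[U_x]|\le C_{i,l}\lambda^{l-1}.\tag{19}$$

Now put $x=s_1$. Thus $\lambda=\lambda(s_1)$, and we define
$$\Phi(s)=\eta U_{s_1}(s),\qquad f(s)=s_1+\sum_{j=1}^3\eta^j\chi_j[U_{s_1}](s).$$
By (19), derivatives falling on the parameter change (17) by $O(1)$. Fix $\eta>0$ small enough that the cubic term dominates the quartic one. Then, for some $c_1>0$,
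$$\Delta_Af+\nabla\Phi\cdot\nabla f\ge(c_0\eta^3-C\eta^4)\lambda-C\ge c_1\lambda-C\qquad(s_1\ge0).\tag{20}$$
Also $|f-s_1|\le C/\lambda$ and $|\nabla f|\le C$.

### Step 3. The two examples

In each case we construct a function $F$ satisfying, on $E\cap\{s_1\ge0\}$,
$$|F-s_1|\le C/\lambda,\qquad|\nabla F|\le C,\qquad2\mathcal LF\ge c_1\lambda-C,\tag{21}$$
where $\mathcal L$ is the interior generator.

*(a)* Take $\varphi=-\Phi/2$ and $F=f$. The function $\varphi$ is bounded and smooth, so it satisfies (A). Inequality (20) gives (21).

*(b)* Write $z$ for the third coordinate, and set
$$u=\Phi/a_3-2\log\lambda,\qquad q=e^u,\qquad E=\{(s,z):|z|\le q(s)\}\times\mathbb R^{d-3}.$$
By (19), $0<q\le C\lambda^{-2}$ and $|D^lu|\le C_l\lambda^l$ for $l\ge1$. So $D^2q$ is bounded on $\mathbb R^2$.

The boundary is smooth, with outward normals $n=(-\nabla q,\pm1,0)$ at $z=\pm q$. For a boundary point $x$ and $y\in E$, with first coordinates $s$ and $s'$,
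$$\langle n,y-x\rangle\le q(s')-q(s)-\nabla q(s)\cdot(s'-s)\le C|y-x|^2.$$
Thus $I_E$ satisfies (1) with global constants, and $S=\emptyset$.

Put $g=\nabla u\cdot\nabla f-1$ and $F=f+\frac12z^2g$. Since $|D^lg|\le C_l\lambda^{l+1}$, the first two bounds in (21) hold. The third follows from (20), because
$$2\mathcal LF=\Delta_Af+a_3g+\tfrac12z^2\Delta_Ag=\Delta_Af+\nabla\Phi\cdot\nabla f+O(1).$$
On the boundary, for large $\Lambda$,
$$\nabla F\cdot n=q\big(-1-\tfrac12q^2\nabla u\cdot\nabla g\big)=q\big(-1+O(1/\lambda)\big)<0.\tag{22}$$

### Step 4. Explosion

Let $G=e^{-F}$. For large $\Lambda$, (21) gives $|F-s_1|\le1/4$ and
$$\mathcal LG\le\tfrac12G\,(C-c_1\lambda)\le-1\qquad\text{on }E\cap\{s_1\ge0\}.$$
The last inequality uses $G\lambda\ge e^{-1/4}\Lambda(3/e)^{s_1}$.

Start at $(1,0,\dots,0)$, and suppose the solution is almost surely global. Let $\tau$ be the hitting time of $\{s_1=0\}$.

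By the proof of Lemma 6, $dK=\nabla\varphi(X)dt$ in case (a). In case (b), $dK$ is carried by the boundary and points along $n$, so $-\nabla G\cdot dK\le0$ by (22). In both cases, Itô's formula shows that $G(X_{t\wedge\tau})+t\wedge\tau$ is a nonnegative supermartingale.

Hence $\mathbb E\tau<\infty$, and Fatou's lemma gives
$$e^{-1/4}\le\mathbb E\,G(X_\tau)\le G(X_0)\le e^{-3/4},$$
a contradiction. So $\mathbb P(\zeta<\infty)>0$. Since $S=\emptyset$, the path is unbounded on that event. ∎

**Scope.** We make no assertion about starting points in $S\setminus D$, a set that is empty when $D$ is closed. For $d=2$, we do not determine which anisotropic covariances give global solutions within the smaller class where $\rho,\gamma$ are independent of $N$.
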